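\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,enumerate,esint}
\usepackage{a4wide}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\re}{Re}

\title[The constant in the G-N inequality]{The constant in the Gagliardo--Nirenberg inequality for rearrangement invariant spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C_{j,k}$ be the least constant with which the Gagliardo--Nirenberg inequality for derivatives of orders $j<k$ holds for all pairs of rearrangement invariant Banach function spaces. We prove that $C_{1,2}=\sqrt2$, and that the ratio of $C_{j,k}$ to Kolmogorov's constant tends to $1$ as $k\to\infty$, uniformly in $j$. In particular, one absolute constant serves for all spaces, dimensions and orders. The ratio is strictly larger than $1$ whenever $k-j$ is even, so Stein's extension of Kolmogorov's inequality fails for two different norms. As an application, we obtain a pointwise sparse estimate for all orders, again with an absolute constant.
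\end{abstract}

\maketitle
\footnotetext[0]{2020 \textit{Mathematics Subject Classification}: 46E35, 46E30, 26D10, 41A17}
\footnotetext[0]{\textit{Key words and phrases}: Gagliardo--Nirenberg inequality, Landau--Kolmogorov inequality, rearrangement invariant spaces, best constants, sparse domination}

\section{Introduction}

Estimates of an intermediate derivative by a higher derivative and the function itself go back to Landau and Kolmogorov for the supremum norm, and to Gagliardo and Nirenberg for Lebesgue norms. We study them in the form
\begin{equation}\label{GN}
\|\partial_1^j u\|_{Z}\leq C\|\partial_1^k u\|_X^{\theta}\|u\|_Y^{1-\theta},\qquad 1\le j<k,\quad \theta=\frac jk .
\end{equation}
Here $\partial_1=\partial/\partial x_1$, the spaces $X,Y$ are rearrangement invariant (r.i.) Banach function spaces over $\R^n$, and $Z=X^\theta Y^{1-\theta}$ is the Calder\'on--Lozanovskii space. Functions $u$ are real valued.

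The pointwise estimates of Ka{\l}amajska \cite{Kal} and of Maz'ya and Shaposhnikova \cite{MS} give the version of \eqref{GN} with full gradients when the maximal operator is bounded on $X$ and $Y$, see \cite{FFRS,LRS23}. Le\'snik, Roskovec and Soudsk\'y \cite[Theorem 1.1]{LRS} proved \eqref{GN} for all r.i.\ spaces. The optimality of the target $Z$ was studied in \cite{LRS23}, and it was recently established for all orders by Hu, Li, Yang and Yuan \cite{HLYY}. What remains is the constant. In \cite{LRS} the case $k=2$ is proved with a large constant and the other cases follow by induction, which leads to a bound exponential in $j(k-j)$.

Denote by $C_{j,k}$ the least $C$ such that \eqref{GN} holds for all $n$, all r.i.\ Banach function spaces $X,Y$, and all $u\in W^{k,1}_{\loc}(\R^n)$ with $u\in Y$ and $\partial_1^ku\in X$. There is a natural candidate for its value. Recall the Favard constants
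\[
K_r=\frac4\pi\sum_{l=0}^\infty\frac{(-1)^{l(r+1)}}{(2l+1)^{r+1}},\qquad
1=K_0<K_2<\dots<\frac4\pi<\dots<K_3<K_1=\frac\pi2 .
\]
Kolmogorov \cite{Kol} proved that for $X=Y=L^\infty$ the best constant in \eqref{GN} is
\[
K_{j,k}=K_{k-j}K_k^{\theta-1}\in[1,\pi/2).
\]
Stein \cite{St} showed that the same constant works for $X=Y=L^p$, and his argument extends to other spaces $X=Y$, see \cite{Ba,BL}. Much less is known when $X\ne Y$. For Lebesgue spaces and $k=2$, Nirenberg \cite{Ni} obtained a constant independent of the exponents. For exact constants at special exponents see \cite{GP} and the references there, and for explicit constants depending on the exponents see \cite{Ca}. We are not aware of a bound independent of the orders, even for general pairs of Lebesgue spaces.

Our main result is the following.

\begin{Theorem}\label{MT}
The constants $C_{j,k}$ have the following properties.
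\begin{enumerate}[\rm(a)]
\item $C_{1,2}=K_{1,2}=\sqrt2$.
\item There is an absolute constant $C$ such that for all $1\le j<k$
\[
K_{j,k}\le C_{j,k}\le\big(1+Ck^{-1/6}\big)K_{j,k}.
\]
In particular, $C_*:=\sup_{j<k}C_{j,k}<\infty$ and $\lim_{k\to\infty}\max_{j}C_{j,k}=\pi/2$.
\item If $k-j$ is even, then $C_{j,k}>K_{j,k}$. Moreover, $C_{k-2,k}\ge(1+c/k)K_{k-2,k}$ for $k\ge3$, with an absolute constant $c>0$.
\end{enumerate}
\end{Theorem}

Thus the conjecture $C_{j,k}=K_{j,k}$, which would contain the theorems of Kolmogorov, Stein and \cite{LRS}, is true for $k=2$, true asymptotically, and false in general. Mixed derivatives obey a bound that is also independent of the orders.

\begin{Corollary}\label{mixed}
Let $u\in W^{k,1}_{\loc}(\R^n)\cap Y$ have all derivatives of order $k$ in $X$. Then
\[
\max_{|\alpha|=j}\|\partial^\alpha u\|_Z\le C_*^{\,n}\max_{|\beta|=k}\|\partial^\beta u\|_X^\theta\,\|u\|_Y^{1-\theta}.
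\]
\end{Corollary}

The proof in \cite{LRS} rests on a pointwise estimate by averages over a family of sets with bounded overlap, proved for $j=1$, $k=2$ and $u\in\mathcal C^2_c$. Hor\'ak, Soudsk\'y and \v{S}im\r{u}nkov\'a \cite{HSS} extended it to $k=j+1$ and asked for all $j<k$ \cite[Problem 2]{HSS}. The last remark of \cite{LRS} asks whether compact support is needed. Theorem \ref{MT} settles both questions. We write $F\prec f$ if $\int_0^tF^*\le\int_0^tf^*$ for all $t>0$, where $f^*$ is the nonincreasing rearrangement of $|f|$.

\begin{Theorem}\label{PT}
Let $1\le j<k$ and $u\in W^{k,1}_{\loc}(\R^n)$, with $u,\partial_1^ku\in L^1+L^\infty$. Let $c>C_{j,k}$.
\begin{enumerate}[\rm(a)]
\item There are nonnegative $F\prec\partial_1^ku$ and $G\prec u$ such that $|\partial_1^ju|\le cF^\theta G^{1-\theta}$ a.e.
\item There is a countable family $\mathcal P$ of sets of finite positive measure such that $\sum_{P\in\mathcal P}\chi_P\le3$ and
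\[
|\partial_1^ju|^k\le(80c)^k\sum_{P\in\mathcal P}\Big(\fint_P|\partial_1^ku|\Big)^{j}\Big(\fint_P|u|\Big)^{k-j}\chi_P\quad\text{a.e.}
\]
\end{enumerate}
\end{Theorem}

Let us describe the method. By duality, \eqref{GN} reduces to a one-dimensional inequality with two weights. For $k=2$ we prove it by rearranging $u'$ on each interval of monotonicity of $u$. For large $k$ induction is too wasteful. Instead we attach to each point $x$ the scale $h(x)$ at which the Poisson averages of $|u|$ and $h^k|u^{(k)}|$ agree. Balancing two terms by a choice of scale is the idea of Nirenberg's proof \cite{Ni}. The point here is that, for Poisson averages, Harnack's inequality makes $h$ vary very slowly when $k$ is large. Convolutions at the variable scale $h(x)$ then have almost the same norm in every r.i.\ space as ordinary convolutions. At a fixed scale we use three classical tools: M.~Riesz's interpolation formula if $j$ is small, the Bohr--Favard inequality if $k-j$ is small, and the three lines lemma otherwise.

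Sections \ref{second} and \ref{higher} contain the one-dimensional estimates. Theorem \ref{MT} and Corollary \ref{mixed} are proved in Section \ref{GNsec}, and Theorem \ref{PT} in Section \ref{sparse}. Section \ref{appl} treats Lebesgue and Orlicz spaces, and Section \ref{summary} lists what remains open. Throughout, $m=k-j$, and $C,c$ in proofs are positive absolute constants that may change from line to line, unless stated otherwise.

\section{Second order estimate}\label{second}

For measurable functions $a,f$ put
\[
\langle a,f\rangle:=\int_0^\infty a^*f^*=\int_0^\infty\!\!\int_0^\infty\min\big\{|\{|a|>s\}|,|\{|f|>t\}|\big\}\,ds\,dt .
\]
The last formula gives two facts. First, for disjoint sets $J$, and for slices of functions on $\R\times\R^{n-1}$,
\begin{equation}\label{super}
\sum_J\langle a\chi_J,f\chi_J\rangle\le\langle a,f\rangle,\qquad
\int_{\R^{n-1}}\langle a(\cdot,\bar x),f(\cdot,\bar x)\rangle\,d\bar x\le\langle a,f\rangle .
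\end{equation}
Second, if both marginals of a positive measure $\Pi$ on $\R^2$ are at most $M$ times Lebesgue measure, then
\begin{equation}\label{coupling}
\int|a(x)f(z)|\,d\Pi(x,z)\le M\langle a,f\rangle .
\end{equation}

Let $\mathcal C_b^\infty$ be the class of bounded smooth real functions on $\R$ with all derivatives bounded. Denote by $B_{j,k}$ the least constant $B$ such that
\begin{equation}\label{L}
\int_\R a^\theta b^{1-\theta}|u^{(j)}|\le B\langle a,u^{(k)}\rangle^\theta\langle b,u\rangle^{1-\theta}
\end{equation}
for all $u\in\mathcal C_b^\infty$ and all bounded measurable $a,b\ge0$ with compact support. We show in Lemma \ref{reduction} that $C_{j,k}\le B_{j,k}$.

\begin{Lemma}\label{monotone}
Let $a,b\ge0$ be bounded and nonincreasing on $(0,\ell)$. Let $V$ be nonincreasing and Lipschitz on $[0,\ell]$ with $V(\ell)=0$, and put $U(s)=\int_s^\ell V$. Then
\[
\int_0^\ell\sqrt{ab}\,V\le\frac12\langle a,V'\rangle+\int_0^\ell bU .
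\]
\end{Lemma}

\begin{proof}
The function
\[
\Phi(t)=\int_0^t\Big(\sqrt{a(s)b(s)}-(t-s)b(s)\Big)ds
\]
is concave, and by Fubini's theorem
\begin{equation}\label{Phi}
\int_0^\ell\sqrt{ab}\,V-\int_0^\ell bU=\int_0^\ell\Phi\,|V'| .
\end{equation}
Integrating over the level sets of $|V'|$, we see that it suffices to prove
\begin{equation}\label{claim}
\int_E\Phi\le\frac12\int_0^{|E|}a
\end{equation}
for measurable $E\subset(0,\ell)$. Since $\Phi$ is concave, we may assume that $E=(t_0,t_1)$. Put $q=t_1-t_0$ and use \eqref{Phi} with $|V'|=\chi_E$. In the variable $y=t_1-s\in(0,t_1)$ we then have
\[
V=\min\{y,q\},\qquad U=\tfrac12y^2\ \ (y\le q),\qquad U=qy-\tfrac12q^2\ \ (y\ge q).
\]
Let $\gamma=2t_0$ if $t_0\le q/2$, and $\gamma=t_0+q/2$ otherwise. In both cases $\sigma=V/\max\{V,\gamma\}$ satisfies $0\le\sigma\le1$ and $\int_0^{t_1}\sigma=q$. Hence $\int_0^{t_1} a\sigma\le\int_0^qa$. Since
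\[
\sqrt{ab}\,V\le\tfrac12a\sigma+\tfrac12bV\max\{V,\gamma\},
\]
it remains to show that $\int_0^{t_1} bD\ge0$ for $D=U-\frac12V\max\{V,\gamma\}$.

If $t_0\le q/2$, then $D$ equals $\frac12y(y-\gamma)$ on $(0,\gamma)$, zero on $(\gamma,q)$, and $q(y-q)$ on $(q,t_1)$. Thus $\int D=t_0^2(\frac q2-\frac{2t_0}3)\ge0$. If $t_0>q/2$, then $D$ equals $\frac12y(y-\gamma)$ on $(0,q)$ and $q(y-\frac{q+\gamma}2)$ on $(q,t_1)$, and $\int D=q^3/24$. In both cases there is $y_0$ such that $D\le0$ for $y<y_0$ and $D\ge0$ for $y>y_0$. As $b$ is nondecreasing in $y$, we get $\int bD\ge b|_{y=y_0}\int D\ge0$.
\end{proof}

\begin{Lemma}\label{ktwo}
We have $B_{1,2}\le\sqrt2$.
\end{Lemma}

\begin{proof}
Fix $\varepsilon>0$ and put $v=(|u'|-\varepsilon)_+$. Let $J$ be a component of $\{v>0\}$. It is bounded because $u$ is bounded, and we may take $J=(0,\ell)$. The function $u$ is monotone on $J$, we have $|v'|=|u''|$ there, and $v(0)=v(\ell)=0$. Let $a_J,b_J,V$ be the nonincreasing rearrangements of the restrictions of $a,b,v$ to $J$, with $V(\ell)=0$, and let $U(s)=\int_s^\ell V$.

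For $0\le s<t\le\ell$ the set $E_{s,t}=\{x\in J:V(t)<v(x)<V(s)\}$ has measure at most $t-s$. As $v$ crosses these levels both upwards and downwards,
\[
2\big(V(s)-V(t)\big)\le\int_{E_{s,t}}|u''| .
\]
Thus $V$ is Lipschitz. Disjoint intervals $(s,t)$ give disjoint sets $E_{s,t}$, so $2\int_O|V'|\le\int_0^{|O|}(u''\chi_J)^*$ for every open $O\subset(0,\ell)$. This means that $2V'\prec u''\chi_J$, and therefore
\begin{equation}\label{PS}
2\langle a_J,V'\rangle\le\langle a\chi_J,u''\chi_J\rangle .
\end{equation}
Next, for $0<s<\ell/2$,
\[
|u(s)|+|u(\ell-s)|\ge\int_s^{\ell-s}v\ge U(2s).
\]
The function $x\mapsto b_J(2\min\{x,\ell-x\})$ is equimeasurable with $b_J$. Hence
\begin{equation}\label{lowu}
\langle b\chi_J,u\chi_J\rangle\ge\int_0^{\ell/2}b_J(2s)U(2s)\,ds=\frac12\int_0^\ell b_JU .
\end{equation}
The Hardy--Littlewood inequality, Lemma \ref{monotone}, \eqref{PS} and \eqref{lowu} give
\[
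\int_J\sqrt{ab}\,v\le\int_0^\ell\sqrt{a_Jb_J}\,V\le\frac14\langle a\chi_J,u''\chi_J\rangle+2\langle b\chi_J,u\chi_J\rangle .
\]
We sum over $J$ using \eqref{super} and let $\varepsilon\to0$. Finally we replace $a,b$ by $sa,b/s$ and minimize over $s>0$.
\end{proof}

Iteration gives a crude bound, which we need only for boundedly many $k$.

\begin{Corollary}\label{crude}
We have $B_{j,k}\le2^{j(k-j)/2}$.
\end{Corollary}

\begin{proof}
For $0\le l\le k$ put $c_l=(a^*)^{l/k}(b^*)^{1-l/k}$ and $N_l=\langle c_l,u^{(l)}\rangle<\infty$. Let $0<l<k$ and let $I$ be a bounded interval. By Ryff's theorem \cite[Chapter 2, Section 7]{BS}, there is a measure preserving $\sigma:I\to(0,|I|)$ with $|u^{(l)}|=(u^{(l)}\chi_I)^*\circ\sigma$ a.e.\ on $I$. Apply Lemma \ref{ktwo} to $u^{(l-1)}$ with the weights $c_{l\pm1}\circ\sigma$, and let $I$ exhaust $\R$. This gives $N_l^2\le2N_{l-1}N_{l+1}$. If some $N_l$ vanishes, then so does $N_j$. Otherwise $l\mapsto\log N_l+\frac12l^2\log2$ is convex, whence $N_j\le2^{j(k-j)/2}N_k^\theta N_0^{1-\theta}$. The left side of \eqref{L} is at most $N_j$.
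\end{proof}

\section{Higher order estimates}\label{higher}

In this section $k$ is larger than a suitable absolute constant. We write $\hat\kappa(\xi)=\int\kappa(y)e^{-iy\xi}dy$ and $\kappa_h(y)=h^{-1}\kappa(y/h)$. A kernel $\kappa$ is called \emph{tame} if $|\kappa(y)|\le k^C(1+y^2)^{-1}$. The convolution of two tame kernels is tame. To check tameness we use
\begin{equation}\label{fourier}
(1+y^2)|\kappa(y)|\le\|\hat\kappa\|_1+\|\hat\kappa''\|_{\mathcal M},
\end{equation}
where $\|\cdot\|_{\mathcal M}$ is the total variation norm. It will be applied to continuous symbols built from powers, exponentials and piecewise linear functions, for which the right side is estimated by the Leibniz rule.

For $0<s<t$, let $V^{s,t}$ be the de la Vall\'ee Poussin kernel. Its transform is even, equals $1$ on $[0,s]$, vanishes on $[t,\infty)$ and is linear on $[s,t]$. It is real and, being a combination of two Fej\'er kernels, satisfies $\|V^{s,t}\|_1\le\frac{t+s}{t-s}$.

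Identities between Fourier multipliers with integrable kernels hold on Schwartz functions. They extend to $\mathcal C_b^\infty$ by cutting off and dominated convergence, and we use this without comment. Splittings of the following kind are standard in the theory of Kolmogorov's inequality, cf.\ \cite{Ste}. We need them with control of the decay.

\begin{Lemma}\label{split}
There are tame kernels $\mu,\nu$ such that
\begin{equation}\label{spliteq}
v^{(j)}=h^{-j}\mu_h*v+h^{m}\nu_h*v^{(k)}\qquad(v\in\mathcal C_b^\infty,\ h>0).
\end{equation}
They can be chosen so that either one of the following holds:
\begin{enumerate}[\rm(a)]
\item $\|\mu\|_1\le1+C/k$, provided $m\ge2$;
\item $\|\nu\|_1\le K_m+C/k$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Identity \eqref{spliteq} is equivalent to $(i\xi)^j=\hat\mu+(i\xi)^k\hat\nu$.

(a) Let $\Lambda$ be the $4$-periodic function equal to $\xi$ on $[-1,1]$ and to $2-\xi$ on $[1,3]$. Its Fourier series
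\[
\Lambda(\xi)=\frac8{\pi^2}\sum_{l\ge0}\frac{(-1)^l}{(2l+1)^2}\sin\frac{(2l+1)\pi\xi}2
\]
shows that it is the transform of a measure of norm $1$. This is M.~Riesz's formula. Put $\hat\mu=(i\Lambda)^j\,\widehat{V^{1,k}}$, so that $\|\mu\|_1\le\frac{k+1}{k-1}$. The symbol $\hat\nu=((i\xi)^j-\hat\mu)(i\xi)^{-k}$ vanishes on $[-1,1]$. Both kernels are tame by \eqref{fourier}.

(b) The Bohr--Favard inequality \cite{Fa,Ho} states that $\|w\|_\infty\le K_m\|w^{(m)}\|_\infty$ if $w$ is a Schwartz function with $\hat w=0$ on $(-1,1)$. (It follows from the periodic version by periodization.) By the Hahn--Banach theorem, there is a measure $\rho$ of norm at most $K_m$ with $w(0)=\rho*w^{(m)}(0)$ for all such $w$. Thus $\hat\rho=(i\xi)^{-m}$ for $|\xi|\ge1$.

Let $\hat\kappa$ be the continuous function equal to $(i\xi)^{-m}$ for $|\xi|\ge1$ and linear on $[-1,1]$. By \eqref{fourier}, $|\kappa(y)|\le L_0(1+y^2)^{-1}$ with $1\le L_0\le k^C$. For $m=1$ one first subtracts $(1+i\xi)^{-1}$, the transform of $e^{-y}\chi_{(0,\infty)}$. The spectrum of $\rho-\kappa$ lies in $[-1,1]$, so $\rho$ is a function bounded by $k^C$. Put
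\[
L=kL_0,\qquad w(y)=\Big(\frac{\sin(y/2L)}{y/2L}\Big)^2,\qquad\nu=w\rho+(1-w)\kappa .
\]
Since $0\le w\le\min\{1,4L^2/y^2\}$ and $1-w\le y^2/L^2$, the kernel $\nu$ is tame and $\|\nu\|_1\le K_m+4/k$.

The spectrum of $\nu-\kappa=w(\rho-\kappa)$ lies in $\{|\xi|\le1+1/k\}$. Hence $\hat\mu:=(i\xi)^j-(i\xi)^k\hat\nu$ vanishes outside this set. With $V=V^{1+1/k,1+2/k}$ we obtain $\mu=V^{(j)}-V^{(k)}*\nu$. As $|\xi|^k\le e^2$ on the support of $\hat V$, the kernels $V^{(j)}$, $V^{(k)}$ and $\mu$ are tame.
\end{proof}

When both $j$ and $m$ are large, only frequencies close to $\pm1$ will matter. Put
\[
\eta_0=k^{-4/5},\qquad\eta=k^{-3/5},\qquad\psi=V^{\eta_0,\eta},\qquad
\widehat{\psi^z}(\zeta)=\hat\psi(\zeta)(1+\zeta)^{kz}\quad(z\in\mathbb C),
\]
and for $t\in\R$
\[
r^t(y)=\psi^{it}(y)-\psi(y+kt),\qquad d^t(y)=\int_0^{2\pi}|(\psi^{it})'(y+s)|\,ds .
\]

\begin{Lemma}\label{band}
We have
\[
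\|\psi\|_1+2\pi\|\psi'\|_1\le1+Ck^{-1/5},\qquad\|r^t\|_1+\|d^t\|_1\le C(1+|t|)k^{-1/5},
\]
and $|\psi(y+kt)|+|r^t(y)|+d^t(y)\le k^C(1+t^2)(1+y^2)^{-1}$.
\end{Lemma}

\begin{proof}
The pointwise bound follows from \eqref{fourier}. The first bound follows from $\|\psi\|_1\le\frac{\eta+\eta_0}{\eta-\eta_0}$ and Bernstein's inequality $\|\psi'\|_1\le\eta\|\psi\|_1$. The transform of $r^t(\cdot-kt)$ is
\[
\sigma(\zeta)=\hat\psi(\zeta)\big(e^{ikt(\log(1+\zeta)-\zeta)}-1\big).
\]
It is supported in $[-\eta,\eta]$, with $|\sigma|\le Ck|t|\eta^2$ and $|\sigma'|\le Ck|t|\eta$. By the Cauchy--Schwarz inequality and Plancherel's theorem,
\[
\|r^t\|_1\le C\|\sigma\|_2^{1/2}\|\sigma'\|_2^{1/2}\le Ck\eta^2|t|=C|t|k^{-1/5}.
\]
Finally, Bernstein's inequality gives $\|d^t\|_1\le2\pi\eta\|\psi^{it}\|_1\le C\eta(1+|t|)$.
\end{proof}

Now fix an absolute constant $A\ge1$ such that the pointwise bounds in Lemmas \ref{split} and \ref{band} hold with $k^A$ in place of $k^C$. Define
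\[
R=k^{A+1},\qquad p(y)=\frac1\pi\frac R{R^2+y^2}.
\]
We call $v\in\mathcal C_b^\infty$ \emph{balanced} if
\[
p*|v|(0)=p*|v^{(k)}|(0)=:Q .
\]
Since $(1+y^2)^{-1}\le\pi Rp(y)$, every tame kernel $\kappa$ satisfies
\begin{equation}\label{tameQ}
|\kappa|*|v|(0)+|\kappa|*|v^{(k)}|(0)\le k^CQ
\end{equation}
for balanced $v$. The next lemma shows that every function is balanced at each point on a slowly varying scale.

\begin{Lemma}\label{scale}
Let $u\in\mathcal C_b^\infty$ be nonconstant. There is a positive function $h\in\mathcal C^1(\R)$ such that $y\mapsto u(x+h(x)y)$ is balanced for each $x$, and for all $x,z\in\R$
\[
|h'(x)|\le\frac2{(k-2)R},\qquad
\Big|\log\frac{h(x)}{h(z)}\Big|\le\frac12\log\Big(1+\frac{|x-z|}{Rh(z)}\Big).
\]
\end{Lemma}

\begin{proof}
Neither $u$ nor $u^{(k)}$ vanishes identically. Put
\[
H(x,h)=\log\big(p_h*|u|(x)\big)-\log\big(p_h*|u^{(k)}|(x)\big).
\]
The balance condition reads $k\log h=H(x,h)$. From $|p_h'|\le p_h/(Rh)$ and $|\partial_hp_h|\le p_h/h$ we get
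\[
|\partial_xH|\le\frac2{Rh},\qquad|\partial_hH|\le\frac2h .
\]
Thus $k\log h-H(x,h)$ increases from $-\infty$ to $\infty$, with derivative at least $(k-2)/h$. It has a unique zero $h(x)$, and the implicit function theorem gives the bound on $h'$.

Let $s=|x-z|/(Rh(z))$. The inequality $p_h(y+y_0)\le(1+|y_0|/(Rh))^2p_h(y)$ implies $|H(x,h(z))-H(z,h(z))|\le4\log(1+s)$. Therefore
\[
k\Big|\log\frac{h(x)}{h(z)}\Big|\le4\log(1+s)+2\Big|\log\frac{h(x)}{h(z)}\Big|,
\]
which gives the second bound for $k\ge10$.
\end{proof}

\begin{Definition}
Let $\omega$ be a probability measure on $[0,2\pi]$. An \emph{average of mass $M$} is a kernel $T(\alpha,y)\ge0$, which may depend measurably on a balanced function $v$, such that
\[
\int_\R T(\alpha,y)\,dy\le M\ \text{ for all }\alpha,\qquad
\int T(\alpha,y)\,d\omega(\alpha)\le\bar T(y)\ \text{ for all }y .
\]
Here $\bar T$ does not depend on $v$, and it satisfies $\|\bar T\|_1\le M$ and $\bar T(y)\le CR/(ky^2)$. We write $T[\varphi](\alpha)=\int T(\alpha,y)|\varphi(-y)|\,dy$.
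\end{Definition}

For example, $p/k$ is an average of mass $1/k$. For $\frac12\le h\le2$, the kernels $|\mu_h|$ and $|\nu_h|$ are averages whose masses are their $L^1$ norms.

\begin{Lemma}\label{transfer}
Let $T,S$ be averages of masses $M_1,M_0\le2$. Suppose that
\begin{equation}\label{unit}
|v^{(j)}(\alpha)|\le D\,T[v^{(k)}](\alpha)^\theta\,S[v](\alpha)^{1-\theta}
\end{equation}
for every balanced $v$ and $\omega$-a.e.\ $\alpha$. Then
\[
B_{j,k}\le D(1+C/k)(M_1+C/k)^\theta(M_0+C/k)^{1-\theta}.
\]
\end{Lemma}

\begin{proof}
Let $u$ be nonconstant and let $h$ be given by Lemma \ref{scale}. Write $x_\alpha=x+\alpha h(x)$. For each $\alpha\in[0,2\pi]$, the map $x\mapsto x_\alpha$ is a diffeomorphism of $\R$ with derivative $1+O(1/k)$. Let $T_x,S_x$ be the kernels belonging to $v(y)=u(x+h(x)y)$. The powers of $h(x)$ in \eqref{unit} cancel, so
\[
|u^{(j)}(x_\alpha)|\le D\,F(x,\alpha)^\theta G(x,\alpha)^{1-\theta},\qquad
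F(x,\alpha)=\int T_x(\alpha,y)|u^{(k)}(x-h(x)y)|\,dy,
\]
where $G$ is defined in the same way from $S_x$ and $u$. We substitute $x_\alpha$ for $x$, average in $\alpha$, and use H\"older's inequality. The left side of \eqref{L} is then at most
\[
D(1+C/k)\Big(\iint a(x_\alpha)F\,dx\,d\omega\Big)^\theta\Big(\iint b(x_\alpha)G\,dx\,d\omega\Big)^{1-\theta}.
\]
The two factors are treated alike. Let $\Pi$ be the image of $T_x(\alpha,y)\,dx\,d\omega(\alpha)\,dy$ under the map $(x,\alpha,y)\mapsto(x_\alpha,x-h(x)y)$. By \eqref{coupling}, it suffices to show that both marginals of $\Pi$ have density at most $M_1+C/k$.

For the first marginal this follows from $\int T_x(\alpha,y)\,dy\le M_1$. The density of the second marginal at $z$ is at most
\[
\int_\R\bar T\Big(\frac{x-z}{h(x)}\Big)\frac{dx}{h(x)} .
\]
On the interval $|x-z|\le Rh(z)$ substitute $y=(x-z)/h(x)$. By Lemma \ref{scale}, $|y|\le\sqrt2R$ there, and
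\[
\frac{dy}{dx}=\frac{1-yh'(x)}{h(x)}=\frac{1+O(1/k)}{h(x)} .
\]
So this interval contributes at most $(1+C/k)M_1$. By the second bound in Lemma \ref{scale}, its complement contributes at most
\[
\frac{CR}k\int_{|x-z|>Rh(z)}\frac{h(x)}{(x-z)^2}\,dx\le\frac Ck\int_1^\infty\frac{(1+s)^{1/2}}{s^2}\,ds\le\frac Ck .\qedhere
\]
\end{proof}

We also need the three lines lemma in Hirschman's form \cite{Hi}, combined with Jensen's inequality. If $W$ is entire and grows at most polynomially in the strip $0\le\re z\le1$, then
\begin{equation}\label{three}
|W(\theta)|\le\Big(\int_\R|W(1+it)|\varrho_1(t)\,dt\Big)^\theta\Big(\int_\R|W(it)|\varrho_0(t)\,dt\Big)^{1-\theta},
\end{equation}
with the probability densities
\[
\varrho_1(t)=\frac{\sin\pi\theta}{2\theta(\cosh\pi t+\cos\pi\theta)},\qquad
\varrho_0(t)=\frac{\sin\pi\theta}{2(1-\theta)(\cosh\pi t-\cos\pi\theta)} .
\]
Both are at most $Ce^{-\pi|t|}$ for $|t|\ge1$, so their second moments are bounded uniformly in $\theta$.

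\begin{Lemma}\label{klarge}
For all sufficiently large $k$ and all $1\le j<k$,
\[
B_{j,k}\le(1+Ck^{-1/6})K_{j,k}.
\]
\end{Lemma}

\begin{proof}
Put $\tau=k^{4/5}\log^2k$ and $\lambda=1+k^{-1}\log^2k$. Let $v$ be balanced. We verify \eqref{unit} in three cases.

\smallskip
\emph{Case 1: $j\le\tau$.} Let $\omega=\delta_0$, and use Lemma \ref{split}(a) with $h=1/\lambda$. Since $\lambda^{-m}\le e^{-c\log^2k}$, estimate \eqref{tameQ} shows that the second term of \eqref{spliteq} is at most $Q/k$ at the origin. Thus $|v^{(j)}(0)|\le\lambda^jS[v]$ with $S=|\mu_h|+p/k$. Put $T=p/k$. By \eqref{tameQ} again, $S[v]\le k^CT[v^{(k)}]$. Hence \eqref{unit} holds with
\[
D=\lambda^jk^{C\theta}\le1+Ck^{-1/5}\log^4k,\qquad M_1=1/k,\qquad M_0=1+C/k .
\]
Lemma \ref{transfer} gives $B_{j,k}\le1+Ck^{-1/6}$, and $K_{j,k}\ge1$.

\smallskip
\emph{Case 2: $m\le\tau$.} Let $\omega=\delta_0$, and use Lemma \ref{split}(b) with $h=\lambda$. Now the first term of \eqref{spliteq} is at most $Q/k$ at the origin. As before, \eqref{unit} holds with $T=|\nu_h|+p/k$, $S=p/k$ and $D=\lambda^mk^{C(1-\theta)}$. Therefore $B_{j,k}\le(1+Ck^{-1/6})K_m$. It remains to note that $K_m=K_{j,k}K_k^{m/k}\le(1+C\tau/k)K_{j,k}$.

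\smallskip
\emph{Case 3: $j,m>\tau$.} Here $K_{j,k}=(4/\pi)^\theta(1+O(1/k))$, because $K_r=4/\pi+O(3^{-r})$. Let $\omega$ be normalized Lebesgue measure on $[0,2\pi]$.

We first discard the frequencies away from $\pm1$. Put $\phi(\xi)=1-\hat\psi(\xi-1)-\hat\psi(\xi+1)$. Then $(i\xi)^j\phi=\sigma_0+(i\xi)^k\sigma_1$, where
\[
\sigma_0=(i\xi)^j\phi\,\chi_{\{|\xi|\le1-\eta_0\}},\qquad\sigma_1=(i\xi)^{-m}\phi\,\chi_{\{|\xi|\ge1+\eta_0\}}.
\]
These symbols are continuous, and $j\eta_0,m\eta_0\ge\log^2k$. By \eqref{fourier}, their kernels are $e^{-c\log^2k}$ times tame kernels, and the same holds after translation by $\alpha\in[0,2\pi]$. Let $\kappa^z(y)=e^{iy}\psi^z(y)$, so that $\widehat{\kappa^z}(\xi)=\hat\psi(\xi-1)\xi^{kz}$. Since $v$ is real, \eqref{tameQ} gives
\[
\big|v^{(j)}(\alpha)-2\re\big(i^j\kappa^\theta*v(\alpha)\big)\big|\le Q/k .
\]
Write $2\kappa^z*v(\alpha)=e^{i\alpha}(W(z)+E_\alpha(z))$, where
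\[
W(z)=2\int e^{iy}\psi^z(y)v(-y)\,dy,\qquad
E_\alpha(z)=2\int e^{iy}\big(\psi^z(y+\alpha)-\psi^z(y)\big)v(-y)\,dy .
\]
With $\gamma=\arg(i^jW(\theta))$ and the convention $\arg0=0$, we obtain
\begin{equation}\label{threeterms}
|v^{(j)}(\alpha)|\le|W(\theta)|\,|\cos(\alpha+\gamma)|+|E_\alpha(\theta)|+Q/k .
\end{equation}

By \eqref{fourier}, the functions $W$ and $E_\alpha$ are entire and grow at most polynomially in the strip. Moreover, $\kappa^{1+it}*v=i^{-k}\kappa^{it}*v^{(k)}$. So, up to the factor $i^{-k}$, their values at $1+it$ are their values at $it$ with $v$ replaced by $v^{(k)}$. In particular,
\begin{equation}\label{Ebound}
|E_\alpha(it)|\le2d^t*|v|(0),\qquad|E_\alpha(1+it)|\le2d^t*|v^{(k)}|(0).
\end{equation}

We turn to the main term. For $w\in\mathbb C$ we have $|w||\cos(\alpha+\gamma)|=|\re(e^{i\beta}w)|$ with $\beta=\alpha+\gamma-\arg w$. Since $\psi$ is real, there are phases $\beta_1=\alpha+\gamma_1(t)$ and $\beta_0=\alpha+\gamma_0(t)$, with $\gamma_0,\gamma_1$ independent of $\alpha$, such that
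\begin{align}
|W(1+it)\cos(\alpha+\gamma)|&\le\Big|\int2\cos(y+\beta_1)\psi(y+kt)v^{(k)}(-y)\,dy\Big|+2|r^t|*|v^{(k)}|(0),\label{W1}\\
|W(it)\cos(\alpha+\gamma)|&\le\Big|\int2\cos(y+\beta_0)\psi(y+kt)v(-y)\,dy\Big|+2|r^t|*|v|(0).\label{W0}
\end{align}
The mean value of $|2\cos|$ is $4/\pi$. In \eqref{W0} we avoid this factor by adding higher harmonics. Put
\[
\Omega(y)=\frac k{k-1}\sum_{|l|<k,\ l\text{ odd}}\Big(1-\frac{|l|}k\Big)e^{ily}.
\]
The sum is half the difference of the Fej\'er kernel and its translate by $\pi$, so the mean value of $|\Omega|$ is at most $k/(k-1)$. The polynomial $\Omega-2\cos$ contains only frequencies $3\le|l|<k$, with coefficients in $[0,1]$. Hence the kernel $(\Omega-2\cos)(y+\beta_0)\psi(y+kt)$ has spectrum in $\{2\le|\xi|\le k\}$. Dividing its transform by $(i\xi)^k$ and using \eqref{fourier}, we see that it is the $k$th derivative of a kernel bounded by $2^{-k}k^C(1+t^2)(1+y^2)^{-1}$. By \eqref{tameQ}, we may therefore replace $2\cos$ by $\Omega$ in \eqref{W0} at the cost of an error $(1+t^2)Q/k$.

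Apply \eqref{three} to $W\cos(\alpha+\gamma)$ and to $E_\alpha$, and recall that $Q=p*|v|(0)=p*|v^{(k)}|(0)$. Add the three terms of \eqref{threeterms} by means of $\sum F_l^\theta G_l^{1-\theta}\le(\sum F_l)^\theta(\sum G_l)^{1-\theta}$. By \eqref{Ebound}--\eqref{W0}, this yields \eqref{unit} with $D=1$ and
\begin{align*}
T(\alpha,y)&=\int\Big(|2\cos(y+\beta_1)\psi(y+kt)|+2|r^t(y)|+2d^t(y)\Big)\varrho_1(t)\,dt+\frac{p(y)}k,\\
S(\alpha,y)&=\int\Big(|\Omega(y+\beta_0)\psi(y+kt)|+2|r^t(y)|+2d^t(y)\Big)\varrho_0(t)\,dt+\frac{Cp(y)}k .
\end{align*}

It remains to find the masses. Let $\Theta\ge0$ be $2\pi$-periodic with mean value $\bar\Theta$. Since $2\pi\sum_{l\in\mathbb Z}|\psi(y+2\pi l)|\le\|\psi\|_1+2\pi\|\psi'\|_1$, Lemma \ref{band} gives
\[
\int\Theta(y+\beta)|\psi(y+kt)|\,dy\le(1+Ck^{-1/5})\bar\Theta\qquad\text{for all }\beta .
\]
Also, the $\omega$-average of $\Theta(y+\alpha+\gamma')$ equals $\bar\Theta$ for every $\gamma'$. Thus the $\omega$-averages of $T$ and $S$ do not depend on $v$. By Lemma \ref{band} and the moment bounds for $\varrho_0$ and $\varrho_1$, the kernels $T$ and $S$ are averages of masses $4/\pi+Ck^{-1/5}$ and $1+Ck^{-1/5}$. Lemma \ref{transfer} gives $B_{j,k}\le(1+Ck^{-1/5})(4/\pi)^\theta$.
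\end{proof}

\section{Gagliardo--Nirenberg inequality}\label{GNsec}

Banach function spaces are understood as in \cite{BS}, so they have the Fatou property. The space $Z=X^\theta Y^{1-\theta}$ is normed by
\[
\|w\|_Z=\inf\big\{\|F\|_X^\theta\|G\|_Y^{1-\theta}:\ F,G\ge0,\ |w|\le F^\theta G^{1-\theta}\big\},
\]
and it is an r.i.\ Banach function space if $X$ and $Y$ are. Lozanovskii's duality theorem \cite{Lo,Re} states that $(X^\theta Y^{1-\theta})'=(X')^\theta(Y')^{1-\theta}$ with equal norms, where $X'$ is the associate space. Applied to the pair $X',Y'$, it gives
\begin{equation}\label{dual}
\|w\|_Z=\sup\Big\{\int a^\theta b^{1-\theta}|w|:\ a,b\ge0,\ \|a\|_{X'}\le1,\ \|b\|_{Y'}\le1\Big\}.
\end{equation}

\begin{Lemma}\label{reduction}
We have $C_{j,k}\le B_{j,k}$.
\end{Lemma}

\begin{proof}
Let $u_\varepsilon$ be a standard mollification of $u$. Since $u\in Y\subset L^1+L^\infty$, all derivatives of $u_\varepsilon$ are bounded. Let $a,b\ge0$ be bounded and compactly supported, with $\|a\|_{X'},\|b\|_{Y'}\le1$. Apply \eqref{L} on each line parallel to the first axis, and integrate over the lines. H\"older's inequality and \eqref{super} give
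\[
\int_{\R^n}a^\theta b^{1-\theta}|\partial_1^ju_\varepsilon|
\le B_{j,k}\langle a,\partial_1^ku_\varepsilon\rangle^\theta\langle b,u_\varepsilon\rangle^{1-\theta}
\le B_{j,k}\|\partial_1^ku\|_X^\theta\|u\|_Y^{1-\theta}.
\]
Here we used that $\langle a,f\rangle\le\|a\|_{X'}\|f\|_X$ and that mollification does not increase r.i.\ norms. Let $\varepsilon\to0$, remove the restrictions on $a$ and $b$ by monotone convergence, and apply \eqref{dual}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT}]
The upper bound in (a) follows from Lemmas \ref{ktwo} and \ref{reduction}. The upper bound in (b) follows from Lemmas \ref{klarge} and \ref{reduction} for large $k$. The finitely many remaining pairs $(j,k)$ are covered by Corollary \ref{crude} after enlarging $C$. The limit in (b) follows from the two-sided bound, since $K_{j,k}\le\pi/2$ and $K_{k-1,k}\to\pi/2$.

For the lower bounds we perturb the pair $X=Y=L^1$. Let $\varphi_0=\operatorname{sign}\sin$, and let the Euler spline $\varphi_r$ be the periodic primitive of $\varphi_{r-1}$ with mean zero. Then $\|\varphi_r\|_\infty=K_r$ and $\int_0^{2\pi}|\varphi_r|=4K_{r+1}$, and the variation of $\varphi_0$ over a period is $4$.

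Let $\varepsilon\ge0$, $0<\delta<1$ and $N\in\mathbb N$. Choose a set $E_\delta\subset(0,2\pi)$ of measure $\delta$ on which the mean value $A_\delta$ of $|\varphi_{m-1}|$ is largest, so that $A_\delta\to K_{m-1}$ as $\delta\to0$. Let $E=\bigcup_{l=0}^{N-1}(E_\delta+2\pi l)$, and take $n=1$,
\[
X=L^1,\qquad\|g\|_Y=\|g\|_1+\varepsilon\int_0^{N\delta}g^* .
\]
By H\"older's inequality, $\int(1+\varepsilon\chi_E)^{1-\theta}|w|\le\|w\|_Z$ for every $w$.

We test \eqref{GN} on mollifications of $\zeta_N\varphi_{k-1}$. Here $\zeta_N$ is a smooth cutoff equal to $1$ on $[0,2\pi N]$, supported in $[-1,2\pi N+1]$, with derivatives bounded independently of $N$. For these functions
\[
\|u^{(k)}\|_1\le4N+O(1),\qquad\|u\|_Y\le N(4K_k+\varepsilon\delta K_{k-1})+O(1).
\]
As the mollification parameter tends to zero, $u^{(j)}\to\varphi_{m-1}$ in $L^1(0,2\pi N)$. Dividing by $N$ and letting $N\to\infty$, we get
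\[
4K_m+\big((1+\varepsilon)^{1-\theta}-1\big)\delta A_\delta\le C_{j,k}4^\theta(4K_k+\varepsilon\delta K_{k-1})^{1-\theta}.
\]
Since $(1-\theta)\log(1+s)\le(1+s)^{1-\theta}-1\le(1-\theta)s$ for $s\ge0$, it follows that
\begin{equation}\label{lower}
\frac{C_{j,k}}{K_{j,k}}\ge\frac{4+(1-\theta)\delta\log(1+\varepsilon)A_\delta/K_m}{4+(1-\theta)\delta\varepsilon K_{k-1}/K_k}.
\end{equation}
The choice $\varepsilon=0$ gives $C_{j,k}\ge K_{j,k}$, which completes (a) and (b).

Let $m$ be even. We claim that $K_{m-1}/K_m>K_{k-1}/K_k$. If $k$ is odd, the left side is larger than $1$ and the right side is smaller than $1$. If $k$ is even, then $K_{m-1}>K_{k-1}$ and $K_m<K_k$. So the right side of \eqref{lower} exceeds $1$ for small positive $\varepsilon$ and $\delta$.

For $m=2$ we have $K_1/K_2=4/\pi$, while $K_{k-1}/K_k\le K_3/K_2=\pi/3<4/\pi$ for $k\ge3$. Thus $\varepsilon$ and $\delta$ can be chosen independently of $k$. As $1-\theta=2/k$, this proves the last assertion of (c).
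\end{proof}

\begin{proof}[Proof of Corollary \ref{mixed}]
We prove the bound with $C_*^d$ by induction on the number $d$ of nonzero entries of $\alpha$. The case $d=1$ is Theorem \ref{MT}. Otherwise write $\partial^\alpha=\partial_i^l\partial^{\tilde\alpha}$, where $\tilde\alpha$ has $d-1$ nonzero entries. Put
\[
t=\frac{j-l}k,\qquad s=\frac l{k-j+l},\qquad\tilde Y=X^tY^{1-t}.
\]
Theorem \ref{MT}, applied to $\partial^{\tilde\alpha}u$ with the orders $l$ and $k-j+l$, gives
\[
\|\partial^\alpha u\|_{X^s\tilde Y^{1-s}}\le C_*\max_{|\beta|=k}\|\partial^\beta u\|_X^s\,\|\partial^{\tilde\alpha}u\|_{\tilde Y}^{1-s}.
\]
We have $s+(1-s)t=\theta$, and $\|F_1^rF_2^{1-r}\|_X\le\|F_1\|_X^r\|F_2\|_X^{1-r}$ for $0\le r\le1$. Hence $X^s\tilde Y^{1-s}$ embeds into $Z$ with norm at most $1$. It remains to estimate $\|\partial^{\tilde\alpha}u\|_{\tilde Y}$ by the induction hypothesis.
\end{proof}

\section{Sparse domination}\label{sparse}

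The following lemma converts the relation $F\prec f$ into a bound by averages.

\begin{Lemma}\label{allocate}
Let $0\le f\in(L^1+L^\infty)(\R^n)$ and $0\le F\prec f$. Let $(E_i)$ be countably many disjoint sets of finite positive measure, each contained in a level set $\{2^l<F\le2^{l+1}\}$ with $l\in\mathbb Z$. Then there are disjoint sets $E_i'$ such that
\[
|E_i'|\le2|E_i|,\qquad\int_{E_i'}f\ge\frac18\int_{E_i}F .
\]
\end{Lemma}

\begin{proof}
Let $s_0=\lim_{t\to\infty}f^*(t)$, and call a level $l$ high if $2^{l-1}>s_0$. For such $l$, both $t_l=|\{F>2^l\}|$ and $I_l=\int_{\{F>2^l\}}F$ are finite, and
\[
I_l\le\int_0^{t_l}f^*\le\int_{\{f>2^{l-1}\}}f+2^{l-1}t_l\le\int_{\{f>2^{l-1}\}}f+\frac12I_l .
\]
The sets $\{f>s\}\cup(\{f=s\}\cap B(0,r))$, with $s>s_0$ and $0\le r\le\infty$, form a chain along which the integral of $f$ skips no value. So we can choose sets $A_l\subset\{f>2^{l-1}\}$ with $A_{l+1}\subset A_l$ and $\int_{A_l}f=I_l/2$. The measure $f\,dx$ has no atoms. Therefore, for the sets $E_i$ of level $l$, we can choose disjoint $E_i'\subset A_l\setminus A_{l+1}$ with $\int_{E_i'}f=\frac12\int_{E_i}F$. Then $2^{l-1}|E_i'|\le2^l|E_i|$, as required.

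Levels that are not high exist only if $s_0>0$. In that case the sets chosen so far lie in a set of finite measure, whereas $\{f>s_0/2\}$ has infinite measure. For the remaining $E_i$, choose disjoint $E_i'$ in the unused part of $\{f>s_0/2\}$, with $|E_i'|=|E_i|$. They have the required property because $F\le4s_0$ on these $E_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{PT}]
Put $f=|\partial_1^ku|$ and $g=|u|$. If one of them vanishes a.e., then so does $\partial_1^ju$, by Theorem \ref{MT} with $X=Y=L^1+L^\infty$. Otherwise let $X$ and $Y$ be the Marcinkiewicz spaces with the norms
\[
\|F\|_X=\sup_{t>0}\frac{\int_0^tF^*}{\int_0^tf^*},\qquad\|G\|_Y=\sup_{t>0}\frac{\int_0^tG^*}{\int_0^tg^*}.
\]
Then $\|f\|_X=\|g\|_Y=1$, so $\|\partial_1^ju\|_Z\le C_{j,k}<c$. By the definition of the norm of $Z$, this gives (a).

For (b), partition $\{FG>0\}$, up to a null set, into countably many sets $E_i$ of finite positive measure, each contained in one dyadic level set of $F$ and in one of $G$. Lemma \ref{allocate} provides sets $E_i'$ for $F\prec f$ and sets $E_i''$ for $G\prec g$. Put $P_i=E_i\cup E_i'\cup E_i''$. Then $\sum\chi_{P_i}\le3$ and $|P_i|\le5|E_i|$. Hence, for $x\in E_i$,
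\[
\fint_{P_i}f\ge\frac1{40}\fint_{E_i}F\ge\frac{F(x)}{80},\qquad\fint_{P_i}g\ge\frac{G(x)}{80}.
\]
Now (b) follows from (a).
\end{proof}

\section{Applications to Lebesgue and Orlicz spaces}\label{appl}

For Lebesgue spaces, Theorem \ref{MT} and H\"older's inequality give the following.

\begin{Corollary}
Let $1\le p,q\le\infty$ and $\frac1r=\frac\theta p+\frac{1-\theta}q$. If $u\in W^{k,1}_{\loc}(\R^n)\cap L^q$ and $\partial_1^ku\in L^p$, then
\[
\|\partial_1^ju\|_r\le C_{j,k}\|\partial_1^ku\|_p^\theta\|u\|_q^{1-\theta}.
\]
In particular, the constant can be taken to be $\sqrt2$ for $k=2$, and $C_*$ for all orders.
\end{Corollary}

\begin{Remark}
Kolmogorov's constant is exceeded already by Lebesgue spaces. Let $u(x)=1-x^2$ on $[-1,1]$ and $u(x+2)=-u(x)$. The mean values of $|u'|^{3/2}$, of $u^2$ and of the measure $|u'''|$ are $2^{5/2}/5$, $8/15$ and $2$. Cut off and mollify $u$ as in Section \ref{GNsec}. We find that the inequality
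\[
\|u'\|_{3/2}^3\le C\|u'''\|_1\|u\|_2^2
\]
requires $C\ge6/5$, whereas $K_{1,3}^3=9/8$.
\end{Remark}

For Orlicz spaces we obtain a modular inequality with the same constant.

\begin{Corollary}
Let $\Phi_1,\Phi_2,\Psi$ be convex increasing bijections of $[0,\infty)$ such that $\Psi^{-1}=(\Phi_1^{-1})^\theta(\Phi_2^{-1})^{1-\theta}$. Then for all $u\in W^{k,1}_{\loc}(\R^n)$
\[
\int_{\R^n}\Psi\Big(\frac{|\partial_1^ju|}{C_{j,k}}\Big)\le\int_{\R^n}\Phi_1(|\partial_1^ku|)+\int_{\R^n}\Phi_2(|u|).
\]
\end{Corollary}

\begin{proof}
If the right side is finite, then Theorem \ref{PT}(a) applies. We have $\Psi(F^\theta G^{1-\theta})\le\max\{\Phi_1(F),\Phi_2(G)\}$. Moreover, $F\prec f$ implies $\int\Phi_1(F)\le\int\Phi_1(|f|)$, and similarly for $G$. It remains to let $c$ decrease to $C_{j,k}$.
\end{proof}

\section{Summary and comments}\label{summary}

\begin{Remark}
We have not determined $C_{j,k}$ exactly for any $k\ge3$. For even $k-j$ it is not Kolmogorov's constant. For odd $k-j$, the perturbation \eqref{lower} gives nothing beyond $K_{j,k}$, and we do not know whether $C_{j,k}=K_{j,k}$. We also do not know whether $C_*=\pi/2$. Theorem \ref{MT} shows that $C_*\ge\pi/2$, and that for each $\varepsilon>0$ at most finitely many $C_{j,k}$ exceed $\pi/2+\varepsilon$. The absolute constant in Theorem \ref{MT}(b) is effective, but we have not computed it.
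\end{Remark}

\begin{Remark}
By Theorem \ref{MT}, the quantity $\max_jC_{j,k}/K_{j,k}-1$ lies between $c/k$ and $Ck^{-1/6}$ for $k\ge3$. The exponent $1/6$ comes from our choice of $\eta_0$, $\eta$ and $\tau$, which we have not optimized.
\end{Remark}

\begin{Remark}
The order of deduction here is the reverse of that in \cite{LRS,HSS}: the pointwise estimate is derived from the norm inequality. Conversely, the estimate in Theorem \ref{PT}(a) implies \eqref{GN} with the constant $c$, so $C_{j,k}$ is the exact threshold for it. As in those papers, no restriction is placed on the shape of the sets in $\mathcal P$. The example in \cite{HSS} shows that averages over balls cannot be used for pure derivatives when $n\ge2$.
\end{Remark}

\end{document}
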